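\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\la}{\mathrm{la}}
\newcommand{\pol}{\mathrm{pol}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
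\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[$p$-adic Lie groups made discrete]{The Lazard isomorphism and $p$-adic Lie groups made discrete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lazard's isomorphism describes the continuous cohomology of a compact $p$-adic Lie group $G$. We prove two theorems on what survives when the topology of $G$ is forgotten. For every $G$, the map from continuous to abstract cohomology has a natural left inverse up to a fixed power of $p$, in all degrees and for all finite coefficients. If $G$ is open in a linear algebraic group, the map is injective for all Banach representations exactly when the Lie algebra of $G$ is defined over a number field.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a compact $p$-adic Lie group. By Lazard \cite{L}, its continuous cohomology with rational coefficients is computed by its Lie algebra. Huber, Kings and Naumann \cite{HKN} gave an integral and a $K$-analytic version of this theorem. In the application to regulators \cite{HK}, the resulting classes are evaluated on the homology of the underlying abstract group $G^\delta$. One therefore wants to know what is lost under the comparison map
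\[ \varphi:H^i_c(G,M)\longrightarrow H^i(G^\delta,M). \]

For real Lie groups there are two classical results of this kind. The continuous real cohomology of a semisimple group injects into its abstract cohomology, because there are cocompact lattices \cite{B1}. Milnor \cite{M} proved injectivity for the cohomology of the classifying space with finite coefficients. Neither argument applies to a compact $p$-adic group, whose discrete subgroups are finite.

Mislin asked for which pro-$p$-groups $\varphi$ is an isomorphism, see \cite{FKRS}. With finite coefficients this holds for poly-$\Z_p$-by-finite groups \cite{FKRS}, in degree two for Chevalley groups \cite{Sur}, and in the stable range for general linear groups \cite{Sus,P}. With rational coefficients, Wagoner \cite{W} and Soul\'e \cite{So} studied the stable classes by restricting them to arithmetic groups. For $\SL_N(\Z)$ this leads to the open problem of the non-vanishing of $p$-adic zeta values, see \cite{C}.

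We prove two results, both valid at all primes and in all degrees.

The first is integral and applies to every compact $p$-adic Lie group (Theorem \ref{main}). There is an integer $c$ such that $\varphi$ has a natural left inverse up to the factor $p^c$. The same $c$ works for all open subgroups and all finite or profinite coefficients. This settles the injectivity half of Mislin's question for $p$-adic Lie groups up to bounded torsion. We do not prove that one can take $c=0$, and we say nothing about surjectivity.

The second concerns $\Q_p$-representations of groups with an algebraic Lie algebra, where the answer is complete (Theorem \ref{algebraic}). The map $\varphi$ is injective for all Banach representations if and only if the Lie algebra has a basis whose structure constants are algebraic numbers. In that case a single finitely generated subgroup detects all of the continuous cohomology. The condition holds for all reductive groups and fails for some unipotent groups.

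By Poincar\'e duality, both results reduce to finding one abstract cycle on which the top continuous class is non-zero. For a semisimple group we find it in the points over a number field $F$. The real and the $p$-adic primitive classes are regulators of the same classes with values in $K$-theory. The product of the real ones is a volume, and so is non-zero. To pass to the $p$-adic ones we need a $p$-adic regulator to be surjective. This is not known for a given $F$, but we are free to choose $F$.

Section \ref{review} collects the known results that we use. Section \ref{integral} treats semisimple groups and proves the first theorem. Section \ref{groups} proves the second.

\section{Review of some results on cohomology and regulators}\label{review}

We fix an embedding $\overline\Q\subset\overline\Q_p$. Cohomology without a subscript is that of abstract groups.

\subsection{Continuous cohomology}

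Let $G$ be a compact $p$-adic Lie group of dimension $d$ and let $\Lambda=\Z_p[[G]]$. If $M$ is a profinite $\Lambda$-module, a discrete $p$-primary $G$-module or a Banach representation over $\Q_p$, then
\[ H^i_c(G,M)=\Ext^i_\Lambda(\Z_p,M), \]
see \cite[V 1.2.6 and 3.2.7]{L} and \cite{SW}. In the Banach case one applies this to an invariant lattice and inverts $p$.

For a subgroup $\Gamma\subset G$ we consider, in the derived category $D(\Lambda)$, the augmentation
\[ \epsilon:Y_\Gamma:=\Lambda\otimes^L_{\Z_p[\Gamma]}\Z_p\longrightarrow\Z_p. \]
We have $\Hom(Y_\Gamma,M[i])=H^i(\Gamma,M)$, and the restriction $H^i_c(G,M)\to H^i(\Gamma,M)$ is composition with $\epsilon$.

\begin{thm}[{\cite[V 2.2.2 and 2.5.8]{L}, \cite{SW}}]\label{duality}
If $G$ is uniform, then $\Z_p$ has a finite resolution by free $\Lambda$-modules of finite rank. Moreover $R\Hom_\Lambda(\Z_p,\Lambda)=\mathfrak o[-d]$ for a right $\Lambda$-module $\mathfrak o$ which is free of rank one over $\Z_p$.
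\end{thm}

\begin{thm}[{Mislin, see \cite[Theorem 2.10]{FKRS}}]\label{solvable}
If $G$ is a poly-$\Z_p$-by-finite pro-$p$-group and $M$ is finite, then $\varphi$ is bijective in all degrees.
\end{thm}

This applies to every $p$-adic analytic pro-$p$-group with solvable Lie algebra.

\subsection{The Lazard morphism}

Differentiation of locally analytic cochains at the identity defines a map $\Phi$ to Lie algebra cohomology. It is multiplicative and commutes with analytic homomorphisms.

\begin{thm}[{\cite[V 2.3.10, 2.4.9 and 2.4.10]{L}, \cite[4.2.4 and 4.3.1]{HKN}}]\label{lazard}
\leavevmode
\begin{enumerate}
\item Let $\G$ be a connected linear algebraic group over $\Q_p$ and let $U\subset\G(\Q_p)$ be a compact open subgroup. Then $\Phi$ induces
\[ H^*_c(U,\Q_p)=H^*_\la(U,\Q_p)\cong H^*(\Lie\G,\Q_p). \]
\item Let $K/\Q_p$ be finite, let $\G$ be a smooth affine group scheme over $\Oh_K$ with connected generic fibre, and let $U\subset\G(\Oh_K)$ be an open subgroup. Then $\Phi$ identifies the $K$-analytic cohomology $H^*_\la(U,K)$ with the cohomology of the $K$-Lie algebra $\Lie\G_K$.
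\end{enumerate}
\end{thm}

\subsection{Primitive classes}

Let $p_n\in H^{2n-1}(\mathfrak{gl}_N,\Q)$ be the primitive class used in \cite{HK}. It is a non-zero rational multiple, independent of $N$, of the alternation of $\operatorname{Tr}(x_1\cdots x_{2n-1})$.

Let $\G$ be a split simply connected semisimple group over a field $E$ of characteristic zero. Let $\Rep(\G)$ be its representation ring tensored with $\Q$. We write $P_n$ for the image of the $\Q$-linear map
\[ \Rep(\G)\longrightarrow H^{2n-1}(\Lie\G,E),\qquad \rho\longmapsto (d\rho)^*p_n. \]

\begin{lemma}\label{primitive}
The algebra $H^*(\Lie\G,E)$ is the exterior algebra on $\bigoplus_{n\ge2}P_n\otimes_\Q E$. In particular $\sum_n(2n-1)\dim_\Q P_n=\dim\G$.
\end{lemma}
\begin{proof}
The group and its representations are defined over $\Q$, so we may take $E=\Q$. The cohomology is the exterior algebra on its primitive elements, and the suspension maps the invariant polynomials onto these \cite[Chapter VI]{GHV}. The invariant polynomials of degree $n$ are spanned by the functions $\operatorname{Tr}(d\rho(x)^n)$ \cite[VIII, \S8.3]{Bou}. The suspension of such a function is a non-zero multiple of $(d\rho)^*p_n$.
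\end{proof}

\subsection{Regulators}

Let $A$ be a ring. Under block sum, $H_*(\GL(A),\Q)$ is the free graded commutative algebra on $\bigoplus_{j>0}K_j(A)_\Q$, by the theorem of Milnor and Moore. Let
\[ \kappa_n\in H^{2n-1}(\GL(A),K_{2n-1}(A)_\Q) \]
be the projection that kills decomposable elements. It is natural in $A$. For $\rho:\Gamma\to\GL_N(A)$ we put $\kappa_n(\rho)=\rho^*\kappa_n$. This class is invariant under conjugation and additive in direct sums.

For a connected complex reductive group $\G$, van Est's theorem gives a natural isomorphism of algebras
\begin{equation}\label{vanest}
H^*_c(\G(\C),\C)\cong H^*(\Lie\G,\C),
\end{equation}
compare \cite[1.1]{HK}. By \eqref{vanest} and Theorem \ref{lazard}(2), the class $p_n$ defines classes
\[ b_\infty\in H^{2n-1}(\GL_N(\C),\C),\qquad b_p\in H^{2n-1}(\GL_N(\Oh_K),K). \]
Their values on $K$-theory are the Borel regulator $r_\infty$ and the $p$-adic Borel regulator $r_p$. Like $p_n$, they are compatible with increasing $N$ and additive under block sum. Hence they vanish on decomposable elements, so that
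\begin{equation}\label{factor}
b_\infty=r_\infty\circ\kappa_n,\qquad b_p=r_p\circ\kappa_n.
\end{equation}
For $n\ge2$ we have $K_{2n-1}(\Oh_K)_\Q=K_{2n-1}(K)_\Q$, and we view $r_p$ as a map $K_{2n-1}(K)_\Q\to K$. It commutes with $\Aut(K/\Q_p)$.

We write $r_2(E)$ for the number of complex places of a number field $E$. For a finite set of primes $T$, we write $G_{E,T}$ for the Galois group of the maximal extension of $E$ unramified outside $T$.

\begin{thm}\label{regulators}
Let $n\ge2$.
\begin{enumerate}
\item \textup{(Borel \cite{B2})} Let $E/F$ be a Galois extension of totally imaginary number fields with group $\Delta$. Then $K_{2n-1}(E)_\Q$ is a free $\Q[\Delta]$-module of rank $r_2(F)$.
\item \textup{(Soul\'e \cite{So}, Dwyer--Friedlander \cite{DF})} Let $E$ be a number field containing $\mu_{2p}$, and let $T$ contain the primes above $p$. The \'etale Chern class maps $K_{2n-1}(\Oh_{E,T})\otimes\Q_p$ onto $H^1(G_{E,T},\Q_p(n))$.
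\item \textup{(Huber--Kings \cite[1.3]{HK})} Let $K/\Q_p$ be finite. The \'etale Chern class $K_{2n-1}(K)\to H^1(K,\Q_p(n))$ is the composite of $r_p$ with the Bloch--Kato exponential $K\to H^1(K,\Q_p(n))$. The exponential is an isomorphism.
\end{enumerate}
\end{thm}

\subsection{Fields of definition}

\begin{defn}
A finite dimensional Lie algebra over a $p$-adic field is \emph{defined over a number field} if it has a basis whose structure constants are algebraic over $\Q$.
\end{defn}

We need the following form of a standard rigidity argument. Derivations of $\Q_p$ are not assumed to be continuous.

\begin{lemma}\label{descent}
Let $\g$ be a Lie algebra over $\Q_p$ with structure constants $\mu\in\Q_p^{d^3}$. Suppose that $\partial\mu$ is tangent to the $\GL_d$-orbit of $\mu$ for every derivation $\partial$ of $\Q_p$. Then $\g$ is defined over a number field. The hypothesis holds if $\g$ is semisimple.
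\end{lemma}
\begin{proof}
Let $k=\overline\Q\cap\Q_p$. Let $Z$ be the Zariski closure of $\mu$ over $k$, and let $Z'$ be the closure of $\GL_d\cdot Z$. Both are geometrically integral, because $k$ is algebraically closed in $\Q_p$. The point $\mu$ is generic on $Z$. So it is a smooth point, and its tangent space consists of the vectors $\partial\mu$.

By generic smoothness and equivariance, the differential of $\GL_d\times Z\to Z'$ at $(1,\mu)$ has rank $\dim Z'$. By hypothesis this rank is the dimension of the orbit of $\mu$. Hence the orbit is open in $Z'_{\Q_p}$. The orbit map is smooth, so $\GL_d(\Q_p)\mu$ contains a neighbourhood of $\mu$ in $Z(\Q_p)$. Choose \'etale coordinates on $Z$ near $\mu$. The neighbourhood contains a point with rational coordinates, and such a point lies in $Z(k)$.

Differentiating the Jacobi identity shows that $\partial\mu$ is a $2$-cocycle with values in $\g$. The tangent space to the orbit consists of the coboundaries. If $\g$ is semisimple, then $H^2(\g,\g)=0$.
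\end{proof}

\section{An integral comparison with abstract cohomology}\label{integral}

\subsection{Results}

The following theorem is proved in Section \ref{mainproof}.

\begin{thm}\label{main}
Let $G$ be a compact $p$-adic Lie group. There is an integer $c\ge0$ with the following property. For every open subgroup $U\subset G$, every finite or profinite $\Z_p[[U]]$-module $M$ and every $i\ge0$, there is a homomorphism
\[ t:H^i(U^\delta,M)\longrightarrow H^i_c(U,M), \]
natural in $M$, such that $t\circ\varphi=p^c$. In particular, $p^c$ kills the kernel of $\varphi$.
\end{thm}

Since $c$ does not depend on $U$, the theorem has consequences modulo $p$. They follow from the integral Lazard isomorphism of \cite{HKN}.

\begin{cor}
Let $d=\dim G$, let $L$ be a Lie lattice in the Lie algebra of $G$, and put $U_m=\exp(p^mL)$. For all large $m$ and all $i$,
\[ \dim_{\F_p}H^i(U_m^\delta,\F_p)\ \ge\ \dim_{\F_p}H^i_c(U_m,\F_p)=\binom di. \]
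\end{cor}
\begin{proof}
Let $m>c$ be so large that $U_m$ is a uniform subgroup of $G$. The differentials of the standard complex of $p^mL$ are divisible by $p^m$. By \cite[Theorem 3.3.3]{HKN} we have $H^*_c(U_m,\Z_p)\cong H^*(p^mL,\Z_p)$. So, by universal coefficients, $H^i_c(U_m,\Z/p^j)$ is free of rank $\binom di$ over $\Z/p^j$ for $j\le m$.

The image of $t\circ\varphi$ on $H^i_c(U_m,\Z/p^{c+1})$ is therefore an $\F_p$-space of dimension $\binom di$. It is a subquotient of $H^i(U_m^\delta,\Z/p^{c+1})$. If $H^i(U_m^\delta,\F_p)$ has finite dimension $b$, then universal coefficients show that $H^i(U_m^\delta,\Z/p^{c+1})$ is generated by $b$ elements. Hence $b\ge\binom di$.
\end{proof}

\subsection{Reduction to the top degree}

\begin{lemma}\label{top}
Let $U$ be a uniform group of dimension $d$ and let $\Gamma\subset U$ be a subgroup. Suppose that $H^d_c(U,W)\to H^d(\Gamma,W)$ is non-zero for some one-dimensional continuous $\Q_p$-representation $W$. Then there are an integer $c\ge0$ and a morphism $s:\Z_p\to Y_\Gamma$ in $D(\Z_p[[U]])$ with $\epsilon\circ s=p^c$. The same holds for some finitely generated subgroup of $\Gamma$.
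\end{lemma}
\begin{proof}
Put $\Lambda=\Z_p[[U]]$ and $W_0=\Hom_{\Z_p}(\mathfrak o,\Q_p)$. For $Y\in D(\Lambda)$, Theorem \ref{duality} and adjunction give natural isomorphisms
\begin{align*}
\Hom(\Z_p,Y)&=H_d(\mathfrak o\otimes^L_\Lambda Y),\\
\Hom(Y,W_0[d])&=\Hom_{\Z_p}(H_d(\mathfrak o\otimes^L_\Lambda Y),\Q_p).
\end{align*}
The first shows that $H^d_c(U,W)=\mathfrak o\otimes_\Lambda W$. This is non-zero, so $W\cong W_0$. The map in the hypothesis is therefore the $\Q_p$-dual of
\[ \epsilon_*:H_d(\Gamma,\mathfrak o)=\Hom(\Z_p,Y_\Gamma)\longrightarrow\Hom(\Z_p,\Z_p)=\Z_p. \]
Hence the image of $\epsilon_*$ contains a power of $p$. Finally, every class in $H_d(\Gamma,\mathfrak o)$ comes from a finitely generated subgroup.
\end{proof}

\begin{rem}\label{shrink}
With coefficients in a $\Q_p$-vector space, restriction to a subgroup of finite index is injective. So, for any compact $p$-adic Lie group $U$, the non-vanishing in Lemma \ref{top} passes from $(U,\Gamma)$ to $(U',\Gamma\cap U')$ for all open $U'\subset U$.
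\end{rem}

\subsection{The choice of the number field}

The next proof uses auxiliary primes to kill a dual Selmer group, in the manner of Mazur and Rubin \cite{MR}.

\begin{prop}\label{field}
Let $K/\Q_p$ be a finite extension containing $\mu_{2p}$, and let $n\ge2$. There is a number field $E\subset K$ such that $r_p:K_{2n-1}(E)\otimes\Q_p\to K$ is surjective.
\end{prop}
\begin{proof}
\emph{Step 1: a base field.} Put $f=\dim_{\F_p}K^*/K^{*p}$. Start with a dense number field $k_0\subset K$ containing $\mu_{2p}$. By weak approximation and Krasner's lemma, there are irreducible polynomials over $k_0$ of any large degree with two properties. Over $K$ they are the product of a linear and an irreducible factor, and at the other places above $p$ they remain irreducible. Adjoining the root in $K$ increases the number of places above $p$ by only one.

We obtain a totally imaginary field $k\subset K$ whose set $S$ of places above $p$ satisfies
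\begin{equation}\label{large}
r_2(k)\ge 2f+|S|.
\end{equation}
Let $v\in S$ be the place given by $k\subset K$, so that $k_v=K$.

Identify $\F_p$ with $\mu_p$, and write
\[ H=H^1(k,\F_p)=k^*/k^{*p},\qquad H_w=H^1(k_w,\F_p)=k_w^*/k_w^{*p} \]
additively. Each $H_w$ carries the Hilbert pairing. For a finite set $T\supset S$, the group $H_T:=H^1(G_{k,T},\F_p)$ consists of the classes in $H$ whose valuation outside $T$ is divisible by $p$.

Let $\Oh=\Z_p[\zeta_p]$ and $\pi=\zeta_p-1$, with trivial Galois action on $\Oh$. As $\mu_{2p}\subset k$, the cyclotomic character of $k$ is congruent to $1$ modulo $\pi^2$. Put $A=(\Oh[1/p]/\Oh)(1-n)$, so that $A[\pi]=\F_p$. For $w\in S\setminus\{v\}$ let
\[ C_w=\ker\bigl(H_w\to H^1(k_w,A)\bigr)\cong H^0(k_w,A)/\pi. \]
This space has dimension at most one.

\emph{Step 2: auxiliary primes.} Define
\begin{align*}
B_1&=\{b\in H_S: b_w\in C_w\text{ for }w\in S\setminus\{v\}\},\\
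B_2&=\{b\in H_S: b_v=0,\ b_w\perp C_w\text{ for }w\in S\setminus\{v\}\}.
\end{align*}
Let $h$ be the $p$-rank of the $S$-class group. The unit theorem gives $\dim H_S=r_2(k)+|S|+h$. By class field theory, the classes in $H_S$ that vanish at all places of $S$ form a space of dimension $h$. With \eqref{large} we get
\[ m:=\dim B_1\le h+f+|S|\le r_2(k)+h-f\le\dim B_2. \]

There are linear forms $\lambda_1,\dots,\lambda_m$ on $H_S$ that are independent both on $B_1$ and on $B_2$. To see this, choose a space $B_2'$ of dimension $m$ with $B_1\cap B_2\subset B_2'\subset B_2$. Choose isomorphisms of $B_1$ and of $B_2'$ with $\F_p^m$ that agree on the intersection. They extend to a linear map on $H_S$.

Apply Chebotarev's theorem to the Kummer extension defined by $H_S$. It gives distinct primes $\fl_1,\dots,\fl_m\notin S$ such that $\lambda_i$ is the $p$-th power residue symbol at $\fl_i$. Every ray class contains infinitely many primes. So there is a further prime $\fl_0\notin S$ with
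\[ \fl_0\fl_1\cdots\fl_m=(a), \]
where $a$ is a $p$-th power in $k_w$ for all $w\in S$. Put $T=S\cup\{\fl_0,\dots,\fl_m\}$. We claim:
\begin{itemize}
\item[$(*)$] If $b\in H_T$ has $b_w\in C_w$ for $w\in S\setminus\{v\}$ and $b_{\fl_i}\in\F_p\,a_{\fl_i}$ for $0\le i\le m$, then $b\in\F_p\,a$.
\end{itemize}

After subtracting a multiple of $a$, we may assume $b_{\fl_0}=0$. Let $b'\in B_2$. In the reciprocity law for the Hilbert symbols of $b$ and $b'$, only the primes $\fl_1,\dots,\fl_m$ can contribute. Hence
\[ \sum_{i=1}^m\ord_{\fl_i}(b)\,\lambda_i(b')=0\quad\text{in }\F_p. \]
The $\lambda_i$ are independent on $B_2$, so $p$ divides each $\ord_{\fl_i}(b)$. As $\ord_{\fl_i}(a)=1$, this forces $b_{\fl_i}=0$. Thus $b\in B_1$ and $\lambda_i(b)=0$ for all $i$. So $b=0$, which proves $(*)$.

\emph{Step 3: a vanishing statement.} Let $E=k(a^{1/p})$. It embeds in $K$, because $a$ is a $p$-th power at $v$. Let $\chi:\Gal(E/k)\to\Oh^*$ be a faithful character and put $A'=A\otimes\chi^{-1}$. We show that
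\begin{equation}\label{sel}
H^1(G_{k,T},A')\longrightarrow\bigoplus_{w\in T\setminus\{v\}}H^1(k_w,A')
\end{equation}
is injective.

Consider the sequence $0\to\F_p\to A'\xrightarrow{\pi}A'\to0$. The Galois group acts on $A'[\pi^2]$ through $\chi^{-1}$. Hence the boundary map sends $A'[\pi]\subset H^0(k,A')$ onto $\F_p\,a$. In particular $a$ maps to zero in $H^1(G_{k,T},A')$.

At $\fl_i$ the character $\chi$ is ramified, so $H^0(k_{\fl_i},A')=A'[\pi]$. The kernel of $H_{\fl_i}\to H^1(k_{\fl_i},A')$ is therefore $\F_p\,a_{\fl_i}$. At $w\in S\setminus\{v\}$ the character $\chi$ is trivial, and the corresponding kernel is $C_w$.

Now take a class in the kernel of \eqref{sel} that is killed by $\pi$. It comes from some $b\in H_T$, and $b$ satisfies the hypotheses of $(*)$. So the class is zero. The kernel of \eqref{sel} is a torsion $\Oh$-module, hence it vanishes.

\emph{Step 4: duality.} Let $V=\Oh[1/p](\chi)(n)$ and $V'=\Oh[1/p](\chi^{-1})(1-n)$. The module $A'$ is the quotient of $V'$ by a lattice, and the cohomology of this lattice is finitely generated. So every non-zero class in $H^1(G_{k,T},V')$ has a scalar multiple with non-zero image in $H^1(G_{k,T},A')$. Thus \eqref{sel} remains injective with $V'$ in place of $A'$.

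By Poitou--Tate duality \cite[8.6.10]{NSW}, the images of $H^1(G_{k,T},V)$ and $H^1(G_{k,T},V')$ in the sums of the local groups over $T$ are exact annihilators of each other. Suppose that $y\in H^1(K,V')$ annihilates the image of $H^1(G_{k,T},V)$ in $H^1(K,V)$. Then the family which is $y$ at $v$ and zero elsewhere is global. By the injectivity just proved, $y=0$. Hence $H^1(G_{k,T},V)\to H^1(K,V)$ is surjective.

This map factors through restriction to $E$, and over $E$ the representation $V$ is a sum of copies of $\Q_p(n)$. So $H^1(G_{E,T},\Q_p(n))\to H^1(K,\Q_p(n))$ is surjective. Parts (2) and (3) of Theorem \ref{regulators} finish the proof.
\end{proof}

\subsection{The volume class}

Let $F\subset\Q_p$ be a totally imaginary number field. Let $\G$ be a simply connected semisimple group over $F$ of absolute rank $r$. Fix a torsion free compact open subgroup $U\subset\G(\Q_p)$ and put
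\[ \Gamma=\G(F)\cap U. \]
Let $X$ be the symmetric space of $\G(F\otimes\R)$. Its dimension is $D=r_2(F)\dim\G$. The invariant volume form on $X$ defines a class $\mathrm{vol}\in H^D_c(\G(F\otimes\R),\R)$.

The next statement can be deduced from the work of Blasius, Franke and Grunewald \cite{BFG}, as in \cite{BY}. We give a direct proof.

\begin{prop}\label{volume}
If $[F:\Q]>2r$, then $\mathrm{vol}$ has non-zero restriction to $\Gamma$.
\end{prop}
\begin{proof}
Let $\overline X$ be the Borel--Serre partial compactification \cite{BS}. It is a contractible manifold with corners on which $\G(F)$ acts. Its boundary is covered by contractible closed faces, indexed by the proper parabolic $F$-subgroups. Hence $\partial\overline X$ has the same equivariant homology as the complex $\mathcal T$ of flags of such subgroups. We have $\dim\mathcal T<r$. Choose an arithmetic subgroup $\Gamma_0\subset\Gamma$. Then $\Gamma_0\backslash\overline X$ is a compact oriented manifold with corners.

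In a corner with boundary coordinates $t_\alpha$, the volume form is a smooth form times $\prod_\alpha t_\alpha^{m_\alpha}\,dt_\alpha/t_\alpha$, see \cite[\S4]{B2}. Here $\sum m_\alpha\alpha$ is the sum of the roots in the unipotent radical, so the $m_\alpha$ are positive integers. The volume form therefore extends smoothly to $\overline X$. Being of top degree, it restricts to zero on each boundary face. Integration over smooth simplices thus lifts $\mathrm{vol}|_\Gamma$ to $H^D_\Gamma(\overline X,\partial\overline X;\R)$.

The value of this lift on the fundamental class of $\Gamma_0\backslash\overline X$ is the volume of $\Gamma_0\backslash X$, which is non-zero. So it suffices to show that the image of the fundamental class in $H_D^\Gamma(\overline X,\partial\overline X;\Q)$ comes from $H_D(\Gamma,\Q)$. This follows if the map
\begin{equation}\label{boundary}
H_{D-1}^{\Gamma_0}(\mathcal T,\Q)\longrightarrow H_{D-1}^{\Gamma}(\mathcal T,\Q)
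\end{equation}
is zero, which we now prove.

Let $Q$ be a proper parabolic $F$-subgroup with unipotent radical $N_Q$. Let $R_Q\subset\Gamma\cap Q(F)$ consist of the elements whose image in $Q/N_Q$ is $\nu(p+1)$ for a central cocharacter $\nu$ defined over $F$. This construction commutes with conjugation by $\Gamma$, and $Q\subset Q'$ implies $R_{Q'}\subset R_Q$.

The group $R_Q$ is an extension of a free abelian group of rank at most $r$ by $\Gamma\cap N_Q(F)$. The latter has Malcev completion $N_Q(F)$. So its $j$-th rational homology is a subquotient of $\bigwedge^j_\Q\Lie N_Q$ \cite{N}. Choose a central $F$-cocharacter $\nu$ of a Levi subgroup with positive weights on $N_Q$. As $p+1$ is a $p$-adic unit, a power of $\nu(p+1)$ lies in $R_Q$. For $j>0$ it acts on the $j$-th homology without the eigenvalue $1$. The Hochschild--Serre spectral sequence gives
\begin{equation}\label{radical}
H_j(R_Q,\Q)=0\quad\text{for }j>r.
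\end{equation}

For a simplex $\sigma=(Q_0\subset\dots\subset Q_l)$ of $\mathcal T$, define the group
\[ H_\sigma=R_{Q_l}\cdot(\Gamma_0\cap Q_0(F)). \]
It lies between the stabilizers of $\sigma$ in $\Gamma_0$ and in $\Gamma$. If $\tau$ is a face of $\sigma$, then $H_\sigma\subset H_\tau$.

The eigenvalues of elements of an arithmetic group are algebraic units. Hence $\Gamma_0\cap R_{Q_l}=\Gamma_0\cap N_{Q_l}(F)$, and $H_\sigma/R_{Q_l}$ embeds in an arithmetic subgroup of $Q_l/N_{Q_l}$. It therefore acts properly on a contractible manifold of dimension $D-[F:\Q]\dim N_{Q_l}$. With \eqref{radical} we obtain
\[ H_j(H_\sigma,\Q)=0\quad\text{for }j>D-[F:\Q]+r. \]

Let $\mathcal S$ be the semi-simplicial $\Gamma$-set of pairs $(gH_\sigma,\sigma)$ with $g\in\Gamma$, modulo the relations
\[ (gH_\sigma,\sigma)\sim(g\gamma^{-1}H_{\gamma\sigma},\gamma\sigma),\qquad\gamma\in\Gamma_0. \]
It has dimension less than $r$, and its stabilizers are conjugates of the $H_\sigma$. So $H_j^\Gamma(\mathcal S,\Q)=0$ for $j>D-[F:\Q]+2r-1$, and in particular for $j=D-1$. The map \eqref{boundary} is induced by the composite
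\[ \Gamma\times_{\Gamma_0}\mathcal T\longrightarrow\mathcal S\longrightarrow\mathcal T,\qquad (g,\sigma)\longmapsto(gH_\sigma,\sigma)\longmapsto g\sigma. \]
Hence it is zero.
\end{proof}

\subsection{The case of semisimple groups}

\begin{thm}\label{semisimple}
Let $\G$ be a simply connected semisimple group over a number field $F_0\subset\Q_p$. Let $U\subset\G(\Q_p)$ be a torsion free compact open subgroup. There is a number field $F$ with $F_0\subset F\subset\Q_p$ such that
\[ H^*(\Lie\G_{\Q_p},\Q_p)\cong H^*_c(U,\Q_p)\longrightarrow H^*(\G(F)\cap U,\Q_p) \]
is injective.
\end{thm}
\begin{proof}
Choose a finite Galois extension $E_0/F_0$ that splits $\G$ and contains $\mu_{2p}$. Put $K=E_0\Q_p$ and $\Delta=\Gal(K/\Q_p)$. Let $P_n$ be the spaces of Lemma \ref{primitive} for the split group. Only finitely many are non-zero. By Proposition \ref{field} there is a number field $E$ with $E_0\subset E\subset K$ such that
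\begin{equation}\label{onto}
r_p:K_{2n-1}(E)\otimes\Q_p\longrightarrow K\quad\text{is surjective whenever }P_n\neq0.
\end{equation}
This persists when $E$ is enlarged inside $K$. We may therefore assume that $E$ is stable under $\Delta$. By adjoining square roots of integers that are squares in $\Q_p$, we may also assume that $F=E\cap\Q_p$ is totally imaginary of degree greater than $2r$. Since $E$ is dense in $K$, we have $\Gal(E/F)=\Delta$. Put $\Gamma=\G(F)\cap U$.

\emph{Step 1: rational classes.} The group $\Delta$ acts on $\Rep(\G_E)$ and on $P_n$, and the surjection $\Rep(\G_E)\to P_n$ is equivariant. Choose an equivariant linear section $x\mapsto\rho_x$. Put
\[ V_n=\Hom_\Delta(P_n,K_{2n-1}(E)_\Q). \]
A class $z\in H_{2n-1}(\Gamma,\Q)$ defines the map $x\mapsto\langle\kappa_n(\rho_x|_\Gamma),z\rangle$. It is equivariant because $\Gamma\subset\G(F)$, so it lies in $V_n$. Dualizing and taking cup products gives a homomorphism of graded algebras
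\[ \alpha:\bigwedge\Bigl(\bigoplus_nV_n^\vee\Bigr)\longrightarrow H^*(\Gamma,\Q), \]
where $V_n^\vee$ has degree $2n-1$. By Theorem \ref{regulators}(1), $\dim V_n=r_2(F)\dim P_n$. By Lemma \ref{primitive}, the top degree of the source is $r_2(F)\dim\G=D$.

\emph{Step 2: $\alpha$ is injective.} Let $\tau:E\to\C$ be an embedding and let $x\in P_n$. Under \eqref{vanest}, $\tau(x)$ defines a continuous class on the factor of $\G(F\otimes\R)$ given by $\tau|_F$. This class is the pullback of the Borel class along the virtual representation $\tau\rho_x$. By \eqref{factor}, its restriction to $\Gamma$ is the image under $\alpha\otimes\C$ of the linear form
\[ V_n\longrightarrow\C,\qquad u\longmapsto r_\infty(\tau u(x)). \]

By Lemma \ref{primitive} and the K\"unneth formula, these classes generate the algebra $H^*_c(\G(F\otimes\R),\C)$. Hence $\mathrm{vol}|_\Gamma$ lies in the image of $\alpha\otimes\C$. By Proposition \ref{volume}, $\alpha$ is non-zero in degree $D$. Every non-zero ideal of a finite dimensional exterior algebra contains the top exterior power. So $\alpha$ is injective.

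\emph{Step 3: the $p$-adic classes.} By Theorem \ref{lazard} and Lemma \ref{primitive},
\[ H^*_c(U,K)=\bigwedge\Bigl(\bigoplus_nP_n\otimes K\Bigr). \]
Let $\rho$ be a representation of $\G_E$. As $U$ is compact, we can choose a basis over $E$ such that $\rho(U)\subset\GL_N(\Oh_K)$. The map $\Phi$ commutes with pullback. So the class of $H^*_c(U,K)$ given by $(d\rho)^*p_n$ restricts on $\Gamma$ to $\rho^*b_p$, which equals $r_p\circ\kappa_n(\rho|_\Gamma)$ by \eqref{factor}. By linearity, $x\in P_n$ restricts to $(\alpha\otimes K)(\beta_n(x))$, where $\beta_n$ is the $K$-linear map
\[ \beta_n:P_n\otimes K\longrightarrow V_n^\vee\otimes K,\qquad\beta_n(x)(u)=r_p(u(x)). \]

Apply the exact functor $\Hom_\Delta(P_n,-)$ to \eqref{onto}. It follows that $V_n\otimes\Q_p\to\Hom_\Delta(P_n,K)$ is surjective. By Galois descent, $\Hom_\Delta(P_n,K)$ spans $\Hom_\Q(P_n,K)$ over $K$. So the transpose of $\beta_n$ is surjective, and $\beta_n$ is injective.

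The restriction $H^*_c(U,K)\to H^*(\Gamma,K)$ is $(\alpha\otimes K)\circ\bigwedge(\bigoplus_n\beta_n)$. It is a composite of injective maps.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{mainproof}

Let $\mathfrak s$ be the quotient of the Lie algebra of $G$ by its radical. The adjoint map $G\to\Aut(\mathfrak s)$ has open image, and its kernel has solvable Lie algebra. By Lemma \ref{descent}, $\mathfrak s$ comes from a simply connected semisimple group over a number field contained in $\Q_p$. Apply Theorem \ref{semisimple}, Remark \ref{shrink} and Lemma \ref{top}. For every sufficiently small uniform open subgroup $J\subset\Aut(\mathfrak s)$ we obtain a morphism
\[ s:\Z_p\longrightarrow Y_{J^\delta}\quad\text{in }D(\Z_p[[J]]),\qquad\epsilon\circ s=p^{c_0}. \]
Choose such a $J$ and an open pro-$p$-subgroup $G_0\subset G$ with image $J$. Let $R$ be the kernel of $G_0\to J$.

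Let $M$ be a finite $\Z_p[[G_0]]$-module. Choose an injective resolution $M\to I$ by discrete $p$-primary $G_0$-modules. Then $I^R$ is a complex of injective discrete $J$-modules, so
\[ H^i_c(G_0,M)=\Hom_{D(\Z_p[[J]])}(\Z_p,I^R[i]). \]
By Theorem \ref{solvable}, the natural map from $I^R$ to the derived $R^\delta$-invariants of $M$ is a quasi-isomorphism of complexes of $J^\delta$-modules. Hence
\[ H^i(G_0^\delta,M)=H^i(J^\delta,I^R)=\Hom_{D(\Z_p[[J]])}(Y_{J^\delta},I^R[i]). \]
Under these identifications $\varphi$ is composition with $\epsilon$. Composition with $s$ is therefore a map $t_0$, natural in $M$, with $t_0\circ\varphi=p^{c_0}$.

For a finite $\Z_p[[G]]$-module, the map $\mathrm{cor}\circ t_0\circ\mathrm{res}$ composed with $\varphi$ is multiplication by $[G:G_0]\,p^{c_0}$. Dividing by a unit gives $t$ and $c$ for the group $G$.

For an open subgroup $U\subset G$ and a finite $\Z_p[[U]]$-module, apply this to the induced $G$-module. Shapiro's lemma holds in both theories, compatibly with $\varphi$, so the constant $c$ does not change.

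Finally, let $M=\varprojlim M_j$ with all $M_j$ finite. The groups $H^i_c(U,M_j)$ are finite, so their limit is $H^i_c(U,M)$. We define $t$ as the composite
\[ H^i(U^\delta,M)\longrightarrow\varprojlim H^i(U^\delta,M_j)\longrightarrow\varprojlim H^i_c(U,M_j). \]
This completes the proof. \qed

\section{The comparison for algebraic groups}\label{groups}

An abstract cochain with values in $\Q_p$ need not be bounded. So a rational statement does not follow from Theorem \ref{main} by inverting $p$. In fact there is an arithmetic obstruction.

\subsection{Results}

A Lie algebra is called \emph{algebraic} if it is isomorphic to the Lie algebra of a linear algebraic group.

\begin{thm}\label{algebraic}
Let $G$ be a compact $p$-adic Lie group whose Lie algebra $\g$ is algebraic. The following are equivalent.
\begin{enumerate}
\item $\g$ is defined over a number field.
\item There is a finitely generated subgroup $\Gamma\subset G$ such that the restriction $H^*_c(G,V)\to H^*(\Gamma,V)$ has a natural left inverse for all Banach representations $V$.
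\item $\varphi:H^2_c(G,V)\to H^2(G^\delta,V)$ is injective for all finite dimensional continuous $\Q_p$-representations $V$.
\end{enumerate}
\end{thm}

\begin{example}
By Lemma \ref{descent}, the conditions hold if $\g$ is reductive. So they hold for every compact open subgroup of a reductive group over a finite extension of $\Q_p$. This includes the Morava stabilizer groups at all heights and primes.
\end{example}

\begin{example}
Nilpotent Lie algebras are algebraic, and in dimension $7$ they have uncountably many isomorphism classes over $\Q_p$. Only countably many of these are defined over a number field. For the others $\varphi$ has a kernel with rational coefficients, although it is bijective with finite coefficients by Theorem \ref{solvable}.
\end{example}

The next corollary concerns the classes constructed in \cite[Section 4]{HKN}.

\begin{cor}
In the situation of Theorem \ref{lazard}(2), suppose that the $K$-Lie algebra $\g=\Lie\G_K$ is defined over a number field. Then
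\[ H^*(\g,K)\xrightarrow{\ \Phi^{-1}\ }H^*_\la(U,K)\longrightarrow H^*(U^\delta,K) \]
is injective.
\end{cor}
\begin{proof}
Let $\g'$ be $\g$ viewed as a Lie algebra over $\Q_p$. It is the Lie algebra of a Weil restriction, so it is algebraic. It is defined over a number field, as one sees from a $\Q_p$-basis of $K$ consisting of algebraic numbers. The map $\g'\otimes_{\Q_p}K\to\g$ is the projection onto a direct factor, so $H^*(\g,K)\to H^*(\g',K)$ is injective. Under $\Phi$ this is the map $H^*_\la(U,K)\to H^*_c(U,K)$. Now apply Theorem \ref{algebraic}.
\end{proof}

\subsection{Proof of Theorem \ref{algebraic}}

It is clear that (2) implies (3).

\begin{proof}[Proof that (3) implies (1)]
Identify an open subgroup $U\subset G$ with an open subgroup of $\G(\Q_p)$, where $\G$ is a linear algebraic group with Lie algebra $\g$. By (3) and Shapiro's lemma, $H^2_c(U,\g)\to H^2(U^\delta,\g)$ is injective.

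Let $\partial$ be a derivation of $\Q_p$. Consider the ring homomorphism
\[ j:\Q_p\longrightarrow\Q_p[\eta],\qquad j(x)=x+\eta\,\partial x,\qquad \eta^2=0. \]
Let $\G^\partial$ be the base change of $\G$ along $j$. It reduces to $\G$ modulo $\eta$. So there is an extension of $p$-adic Lie groups
\[ 0\longrightarrow\g\longrightarrow\G^\partial(\Q_p[\eta])\longrightarrow\G(\Q_p)\longrightarrow1. \]
Its restriction to $U$ has a class in $H^2_c(U,\g)$. The homomorphism induced by $j$ on points splits the extension abstractly. So the class is zero, and over $U$ there is a continuous splitting.

A continuous homomorphism of $p$-adic Lie groups is analytic. Differentiating the splitting and extending scalars gives an isomorphism of $\Q_p[\eta]$-Lie algebras $\g[\eta]\cong\Lie\G^\partial$, which is the identity modulo $\eta$. If $\g$ has structure constants $\mu$, then $\Lie\G^\partial$ has structure constants $\mu+\eta\,\partial\mu$. Hence $\partial\mu$ is tangent to the orbit of $\mu$, and Lemma \ref{descent} gives (1).
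\end{proof}

\begin{proof}[Proof that (1) implies (2)]
Write $\g=\g_F\otimes_F\Q_p$ with $F\subset\Q_p$ a number field. In characteristic zero, a Lie algebra is algebraic if and only if its adjoint image is the Lie algebra of an algebraic subgroup of the general linear group \cite{H2}. This condition descends from $\Q_p$ to $F$. Using a Levi decomposition and an isogeny, we may write
\[ \g_F=\Lie(\N\rtimes\mathbb L),\qquad\mathbb L=\mathbb T\times\mathbb S. \]
Here $\N$ is unipotent, $\mathbb T$ is a torus, and $\mathbb S$ is simply connected and semisimple.

Choose a torsion free compact open subgroup $U=U_N\rtimes U_L$ with $U_L=U_T\times U_S$. Write $\Gamma_N$, $\Gamma_L$, $\Gamma_T$ and $\Gamma_S$ for the groups of $F$-points in these factors, and put $\Gamma'=\Gamma_N\rtimes\Gamma_L$. We enlarge $F$ so that Theorem \ref{semisimple} holds for $\Gamma_S$.

As $\mathbb T$ is unirational, the closure of $\Gamma_T$ is open. So $\Gamma_T$ contains a free abelian group of rank $\dim\mathbb T$ whose logarithms span $\Lie\mathbb T_{\Q_p}$. The top class of $U_T$ is non-zero on this group. Put $d=\dim\g$ and $e=\dim\N$. By the K\"unneth formula,
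\begin{equation}\label{levi}
H^{d-e}_c(U_L,\Q_p)\longrightarrow H^{d-e}(\Gamma_L,\Q_p)\quad\text{is non-zero.}
\end{equation}

Let $W=\bigwedge^e\Lie\N_{\Q_p}$. The group $U_N$ acts trivially on $W$. By Theorem \ref{lazard}, $H^e_c(U_N,\Q_p)\otimes W$ is the trivial representation of $U_L$, and $U_N$ has no rational continuous cohomology above degree $e$.

Write $C_c$, $C$ and $C_\pol$ for continuous, arbitrary and polynomial cochains with values in $\Q_p$. We compute the cohomology of a semidirect product by the usual double complex. The restriction from $U$ to $\Gamma'$ then factors as
\begin{equation}\label{two}
H^d_c(U,W)\to H^d(\Gamma_L,C_c(U_N)\otimes W)\to H^d(\Gamma_L,C(\Gamma_N)\otimes W).
\end{equation}

The Hochschild--Serre spectral sequence gives $H^d_c(U,W)\cong H^{d-e}_c(U_L,\Q_p)$. The first map in \eqref{two}, followed by the edge map to $H^{d-e}(\Gamma_L,\Q_p)$, is therefore the map \eqref{levi}. So the first map is non-zero.

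We show that the second map is injective. Put $\N'=(\Res_{F/\Q}\N)_{\Q_p}$. The embedding $F\subset\Q_p$ makes $\N_{\Q_p}$ a direct factor of $\N'$, compatibly with $\Gamma_L$. We get a commutative square of complexes of $\Gamma_L$-modules
\[
\begin{array}{ccc}
C_\pol(\N_{\Q_p})&\longrightarrow&C_\pol(\N')\\
\big\downarrow&&\big\downarrow\\
C_c(U_N)&\longrightarrow&C(\Gamma_N)
\end{array}
\]
whose top map has an equivariant left inverse.

Polynomial cochains of a unipotent group compute Lie algebra cohomology \cite{H1}. So the left map is a quasi-isomorphism by Theorem \ref{lazard}. The right map is a quasi-isomorphism by Nomizu's theorem \cite{N}, because $\Gamma_N$ is an increasing union of arithmetic subgroups of $\Res_{F/\Q}\N$. Hence the bottom map has a left inverse in the derived category of $\Gamma_L$-modules. This proves the injectivity.

Thus $H^d_c(U,W)\to H^d(\Gamma',W)$ is non-zero. By Remark \ref{shrink} we may replace $U$ by a uniform open subgroup that is isomorphic to an open subgroup of $G$. Lemma \ref{top} gives a finitely generated subgroup $\Gamma\subset U$ and a morphism $s:\Z_p\to Y_\Gamma$ with $\epsilon\circ s=p^c$. For a Banach representation $V$ of $G$, the map
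\[ \frac1{p^c\,[G:U]}\,\mathrm{cor}\circ s^*:H^*(\Gamma,V)\longrightarrow H^*_c(U,V)\longrightarrow H^*_c(G,V) \]
is the required left inverse.
\end{proof}

\end{document}
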